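\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\htop}{h_{\mathrm{top}}}

\title[Equilibrium states for derived from Anosov maps]{Uniqueness of equilibrium states for derived from Anosov diffeomorphisms}
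\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a $C^1$ derived from Anosov diffeomorphism with one-dimensional center, and let $H$ be its semiconjugacy to the linear part. We prove that $\psi\circ H$ has a unique equilibrium state for every H\"older function $\psi$. This answers a question of Crisostomo and Tahzibi. An arbitrary H\"older potential has a unique equilibrium state if its oscillation is smaller than the center exponent of the linear part, and this constant is optimal in every homotopy class.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns equilibrium states of partially hyperbolic diffeomorphisms in the homotopy class of a hyperbolic toral automorphism. For potentials lifted from the linear model, Crisostomo and Tahzibi \cite{CT} proved a dichotomy between uniqueness and non-uniqueness. We show that the second alternative never occurs. We then determine how far uniqueness extends to all H\"older potentials. The main tool is a count of the Markov cylinders of the linear model that one strong unstable leaf can visit.

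\begin{definition}
A $C^1$ diffeomorphism $f$ of a closed manifold is partially hyperbolic if there are a continuous invariant splitting $E^s\oplus E^c\oplus E^u$ into non-trivial bundles and a Riemannian metric such that, at each point and for all unit vectors $v^\sigma\in E^\sigma$,
$$\|Dfv^s\|<\|Dfv^c\|<\|Dfv^u\|,\qquad \|Dfv^s\|<1<\|Dfv^u\|.$$
\end{definition}

\begin{definition}
The pressure $P(\phi)$ of a continuous potential $\phi$ is the supremum of $h_\mu(f)+\int\phi\,d\mu$ over the invariant probabilities $\mu$. The measures attaining it are the equilibrium states of $\phi$. We write $\osc\phi=\sup\phi-\inf\phi$.
\end{definition}

\begin{definition}
Let $A$ be a hyperbolic automorphism of $\T^d$. A partially hyperbolic $f:\T^d\to\T^d$ with $\dim E^c=1$ is derived from Anosov (DA), with linear part $A$, in either of the following cases:
\begin{itemize}
\item $d=3$ and $f$ is homotopic to $A$;
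\item $f$ is joined to $A$ by a path of partially hyperbolic diffeomorphisms with one-dimensional center.
\end{itemize}
\end{definition}

This class contains the one in \cite{CT}, where $d=3$ and the partial hyperbolicity is absolute. In both cases $A$ has a partially hyperbolic splitting $\R^d=E^s_A\oplus E^c_A\oplus E^u_A$ with a real center eigenvalue $\beta$ (see \cite{Po} for $d=3$). Replacing $f$ by $f^{-1}$ does not change the equilibrium states, so we assume $|\beta|>1$. Put
$$\lambda_1=\log\big|\det A|_{E^u_A}\big|,\qquad \lambda_2=\log|\beta|>0 .$$

\subsection{Preliminary and statement of results}

Let $H:\T^d\to\T^d$ be the semiconjugacy of Franks \cite{Fr}, so that $H\circ f=A\circ H$, and let
$$C=\{x:\ H^{-1}(H(x))\neq\{x\}\}.$$
We write $\chi=\log\|Df|_{E^c}\|$ and $\lambda^c(\mu)=\int\chi\,d\mu$. Ures \cite{Ur} and Fisher, Potrie and Sambarino \cite{FPS} proved that $f$ has a unique measure of maximal entropy and that $\htop(f)=\lambda_1+\lambda_2$. The main result of \cite{CT} is the following.

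\begin{theorem}[Crisostomo--Tahzibi]\label{t.CT}
Let $f$ be an absolutely partially hyperbolic DA diffeomorphism of $\T^3$, let $\psi$ be H\"older, and let $\mu$ be an ergodic equilibrium state of $\psi\circ H$. If $\mu(C)=0$, it is the only equilibrium state. If $\mu(C)=1$, some set of full measure meets each center leaf at most once, and there is another equilibrium state.
\end{theorem}

They exclude the second case when $\osc\psi<\lambda_2$, and ask whether it ever occurs. They also ask whether every H\"older potential of a DA diffeomorphism has a unique equilibrium state. We answer both questions.

\begin{definition}
An ergodic measure $\mu$ of $f$ is regular if $\mu(C)=0$ and $\lambda^c(\mu)>0$. Otherwise it is exceptional.
\end{definition}

\begin{maintheorem}\label{t.A}
Let $f$ be a DA diffeomorphism and let $\psi:\T^d\to\R$ be H\"older. Then $\phi=\psi\circ H$ has a unique equilibrium state. It is regular and Bernoulli, and it has exponential decay of correlations for H\"older observables. Moreover, there is $c>0$ such that
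\begin{equation}\label{e.gap}
h_{\mu}(f)+\int\phi\,d\mu\le P(\phi)-c\qquad\text{for every exceptional }\mu .
\end{equation}
\end{maintheorem}

The remaining results concern potentials that need not be constant on the fibers of $H$.

\begin{maintheorem}\label{t.B}
Let $f$ be a DA diffeomorphism. Every H\"older potential $\phi:\T^d\to\R$ has at most one regular equilibrium state. If $\mu$ is one, then $H_*\mu$ has full support.
\end{maintheorem}

Together with \eqref{e.gap}, this gives uniqueness for every H\"older $\phi$ with $\osc(\phi-\psi\circ H)<c$. To state a threshold for the oscillation of $\phi$ itself, let $h_{\le}(f)$ and $h_<(f)$ be the suprema of the entropies of the ergodic measures with $\lambda^c\le0$ and with $\lambda^c<0$, respectively. We use the convention $\sup\emptyset=-\infty$.

\begin{maintheorem}\label{t.C}
Let $f$ be a DA diffeomorphism.
\begin{itemize}
\item[1)] Every H\"older $\phi$ with $\osc\phi<\htop(f)-h_\le(f)$ has a unique equilibrium state. In particular this holds if $\osc\phi<\lambda_2$.
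\item[2)] For every real $t>\htop(f)-h_<(f)$ there is a $C^\infty$ potential $\phi$ with $\osc\phi\le t$ that has at least two ergodic equilibrium states.
\end{itemize}
\end{maintheorem}

Thus one periodic orbit with contracting center, as in Ma\~n\'e's example, forces non-uniqueness for some smooth potential. The constant $\lambda_2$ cannot be improved for any linear part.

\begin{maintheorem}\label{t.D}
For every $A$ as above and every $\varepsilon>0$ there is a $C^\infty$ DA diffeomorphism $f$ with linear part $A$ and $h_<(f)>\lambda_1-\varepsilon$. Hence some smooth potential with $\osc\phi\le\lambda_2+\varepsilon$ has two ergodic equilibrium states.
\end{maintheorem}

We do not settle the borderline case $\osc\phi=\lambda_2$ in general (see Remark \ref{r.end}), and we do not treat centers of higher dimension.

\'Alvarez, S\'anchez and Var\~ao \cite{ASV} extended the dichotomy of Theorem \ref{t.CT} to some higher-dimensional centers. Parra, Ram\'irez and Vivas \cite{PRV} obtained uniqueness for lifted potentials of small oscillation, for certain deformations with indecomposable center. For general H\"older potentials, Climenhaga, Fisher and Thompson \cite{CFT} gave a criterion for Ma\~n\'e's local deformations. Mongez and Pacifico \cite{MP} proved uniqueness under an oscillation bound of the same type as in Theorem \ref{t.C}, for $C^{1+}$ diffeomorphisms with a minimal strong foliation. We need neither of these two hypotheses.

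Exponential mixing for the measure of maximal entropy is due to F.~Yang and J.~Yang \cite{YY}. The role of the entropy level $\lambda_1$ was found by Viana and J.~Yang \cite{VY} and appears in \cite{CT}. Conservative examples with $\lambda^c<0$, for particular linear parts, are due to Ponce and Tahzibi \cite{PT}. Phase transitions are known for partially hyperbolic horseshoes \cite{LOR,DG}, and generically among non-transitive systems \cite{ABR}.

Our main estimate, Proposition \ref{p.key}, is a counting version of the invariance principle of Ledrappier \cite{Le} and Avila--Viana \cite{AV}, in the spirit of its entropy forms \cite{TY,CP}. Theorem \ref{t.B} is proved by inducing at hyperbolic times, an idea from \cite{Al,Pi}. It parallels the uniqueness of equilibrium states in a homoclinic class \cite{BCS}, which requires $C^{1+}$ regularity. The convexity argument for item 2 of Theorem \ref{t.C} follows the method of Israel \cite{Is}.

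\section{Strong unstable leaves and Markov coding}

We give $\R^d$ a Euclidean norm for which $E^s_A,E^c_A,E^u_A$ are orthogonal and $\|A|_{E^s_A}\|<1<|\beta|<\|A^{-1}|_{E^u_A}\|^{-1}$. The orthogonal projection onto $E^\sigma_A$ is $\Pi^\sigma$, and $e$ is a unit vector of $E^c_A$. Lengths in leaves of $f$ are measured in a continuous adapted metric making $E^s,E^c,E^u$ orthogonal, so that $\|Df|_{E^{cs}}\|=\exp\chi$. Tildes denote lifts to $\R^d$. The letters $K$ and $\theta\in(0,1)$ denote constants that may change from line to line.

\subsection{The semiconjugacy}

The following facts are known. See \cite{Ur,Po} and the account in \cite{VY} for $d=3$, and \cite{FPS} for the other case.

\begin{proposition}\label{p.known}
A DA diffeomorphism has invariant foliations $\F^\sigma$ tangent to $E^\sigma$, for $\sigma=s,u,c,cs,cu$, with the following properties.
\begin{itemize}
\item[1)] $\tilde H^{-1}(\tilde Hx+E^\sigma_A)=\tilde\F^\sigma(x)$ for $\sigma=c,cs,cu$.
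\item[2)] For $\sigma=s,u$, the map $\Pi^\sigma\tilde H$ sends each leaf of $\tilde\F^\sigma$ homeomorphically onto $E^\sigma_A$.
\item[3)] Each fiber of $H$ is a point or a compact center arc.
\item[4)] $h_\mu(f)=h_{H_*\mu}(A)$ for every invariant $\mu$.
\end{itemize}
\end{proposition}

By 1) and 3), $\tilde H$ maps each center leaf monotonically onto a line. By contraction along the strong leaves, $\tilde H(\tilde\F^s(x))\subset \tilde Hx+E^s_A$ and $\tilde H(\tilde\F^u(x))\subset \tilde Hx+E^{cu}_A$. By 4), the entropy of $f$ is upper semicontinuous. So the equilibrium states of a continuous potential form a non-empty compact convex set whose extreme points are ergodic.

\begin{lemma}\label{l.proper}
There is $R$ such that, for $\sigma=s,c,u$ and $y\in\tilde\F^\sigma(x)$, the inequality $|\Pi^\sigma(\tilde Hx-\tilde Hy)|\le1$ implies $d_\sigma(x,y)\le R$. Moreover
$$\varpi(t)=\sup\{|\tilde Hx-\tilde Hy|:\ y\in\tilde\F^u(x),\ |\Pi^u(\tilde Hx-\tilde Hy)|\le t\}$$
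is finite for all $t$, and tends to $0$ as $t\to0$.
\end{lemma}

\begin{proof}
Given $x$, the points $y$ satisfying the inequality form a compact connected subset of the leaf. Hence the inequality fails on some leafwise sphere around $x$ of radius $R(x)$. It also fails on the spheres of the same radius around nearby points, so by connectedness $R(x)$ works near $x$. Compactness of $\T^d$ gives $R$.

It follows that $\varpi(1)<\infty$, and $\varpi$ is subadditive by item 2) above. If $|\Pi^u(\tilde Hx-\tilde Hy)|\le\|A\|^{-n}$, the first claim applied to $\tilde f^nx,\tilde f^ny$ gives $d_u(x,y)\le R\theta^n$. Now use the uniform continuity of $\tilde H$.
\end{proof}

The next lemma is a form of the twin measure argument, see \cite{DG}.

\begin{lemma}\label{l.twin}
If $\mu$ is exceptional, there is an ergodic $\mu'$ with $H_*\mu'=H_*\mu$ and $\lambda^c(\mu')\le0$.
\end{lemma}

\begin{proof}
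We may assume $\mu(C)=1$. Take a non-trivial fiber $J$ over a generic point of $H_*\mu$. Since $|f^nJ|\le R$, there is $x_n\in J$ with $\sum_{k<n}\chi(f^kx_n)\le\log(R/|J|)$. Any limit of the measures $\frac1n\sum_{k<n}\delta_{f^kx_n}$ projects to $H_*\mu$ and has $\lambda^c\le0$. Almost all of its ergodic components project to $H_*\mu$, and a set of them of positive measure has $\lambda^c\le 0$.
\end{proof}

\subsection{Words along a strong unstable leaf}\label{s.words}

Take a Markov partition $R_1,\dots,R_q$ of $A$ of small diameter \cite{Bo}. Let $(\Sigma,\sigma)$ be the associated mixing subshift of finite type and $\pi:\Sigma\to\T^d$ the coding map. It is H\"older, onto and finite-to-one. So $\pi_*$ preserves entropy, and ergodic measures of $A$ have ergodic lifts to $\Sigma$.

A \emph{word of length $n$} is an admissible sequence $w=w_0\dots w_n$, and $[w]$ is its cylinder. It is a \emph{loop at $a$} if $w_0=w_n=a$. In a concatenation $ww'$, the last symbol of $w$ is identified with the first symbol of $w'$.

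Fix lifts $\tilde R_a$ of the rectangles, and let $\tilde\pi(\omega)\in\tilde R_{\omega_0}$ be the lift of $\pi(\omega)$. The sets $U_a=\Pi^{cu}\tilde R_a$ are compact with non-empty interior in $E^{cu}_A$. For each admissible pair $ab$ there is $m_{ab}\in\Z^d$ such that $A\tilde\pi(\omega)=\tilde\pi(\sigma\omega)+m_{ab}$ on $[ab]$. Define contractions of $E^{cu}_A$ by
$$g_{ab}(u)=A^{-1}(u+\Pi^{cu}m_{ab}),\qquad g_w=g_{w_0w_1}\circ\dots\circ g_{w_{n-1}w_n},$$
and put $U(w)=g_w(U_{w_n})$. By the Markov property, the sets $U(w)$ with $w_0=a$ and given length have disjoint interiors, and their union is $U_a$.

Let $\G$ be the family of all translates, in $E^{cu}_A$, of the sets
$$\Gamma_z=\Pi^{cu}\tilde H(\tilde\F^u(z)),\qquad z\in\R^d .$$
It is invariant under $A^{\pm1}$ and under translations, hence under each $g_w^{-1}$. Every $\Gamma\in\G$ is the graph of a function $E^u_A\to E^c_A$ with modulus of continuity $\varpi$.

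\begin{lemma}\label{l.hole}
There are $N\ge1$ and $\delta_0>0$ such that, for every $\Gamma\in\G$ and every symbol $a$, some word $v$ of length $N$ with $v_0=a$ satisfies $\dist(U(v),\Gamma)>\delta_0$.
\end{lemma}

\begin{proof}
Each $U_a$ contains a closed ball $B(u_a,r)$, with $r$ independent of $a$. One of the points $u_a\pm re$ is at distance at least $r$ from $\Gamma$ in the direction of $e$. If $\varpi(t)<r/2$, its distance to $\Gamma$ is at least $2\delta_0:=\min\{t,r/2\}$. Choose $N$ so that all $U(v)$ with $v$ of length $N$ have diameter less than $\delta_0$, and take one containing that point.
\end{proof}

Let $\W_n(\Gamma)$ be the set of words $w$ of length $n$ with
$$\dist(U_{w_n},g_w^{-1}\Gamma)\le\delta_0 .$$
The words given by Lemma \ref{l.hole} do not belong to $\W_N(\Gamma)$, because $g_v^{-1}$ expands distances. For the same reason, if $w$ and $w'$ have lengths $n$ and $n'$, then
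\begin{equation}\label{e.sub}
ww'\in\W_{n+n'}(\Gamma)\ \Longrightarrow\ w\in\W_n(\Gamma)\ \text{ and }\ w'\in\W_{n'}(g_w^{-1}\Gamma).
\end{equation}

A function $F$ on the words of length $M$ will also be regarded as the function $\omega\mapsto F(\omega_0\dots\omega_M)$ on $\Sigma$.

\begin{proposition}\label{p.key}
Let $F$ be a real function on the words of length $M$ such that
\begin{equation}\label{e.kraft}
\sum_{w\in\W_M(\Gamma)}e^{-F(w)}\le1\qquad\text{for every }\Gamma\in\G .
\end{equation}
If $\mu$ is exceptional and $\eta$ is an ergodic measure on $\Sigma$ with $\pi_*\eta=H_*\mu$, then
$$M\,h_\mu(f)\le\int F\,d\eta .$$
\end{proposition}

\begin{proof}
By Lemma \ref{l.twin} and item 4) of Proposition \ref{p.known}, we may assume $\lambda^c(\mu)\le0$. Write $h=h_\mu(f)=h_\eta(\sigma)$ and fix $\varepsilon>0$. For large $L$ the compact set
$$X=\Big\{x:\ \sum_{j<k}\chi(f^jx)\le L+\varepsilon k\ \text{ for all }k\ge0\Big\}$$
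has positive $\mu$-measure. Hence $\Omega_0=\pi^{-1}(H(X))$ has positive $\eta$-measure.

\smallskip
\emph{Claim. For every $n$ there is a set $Z_n\subset\R^d$ with $\#Z_n\le Ke^{2d\varepsilon n}$ such that each $\omega\in\Omega_0$ satisfies $\omega_0\dots\omega_n\in\W_n(\Gamma_z)$ for some $z\in Z_n$.}

Choose $\delta_1>0$ so that $d_{cs}(x,y)\le\delta_1$ implies $|\chi(x)-\chi(y)|\le\varepsilon$ and $|\tilde Hx-\tilde Hy|\le\delta_0$. Put $r_n=\delta_1e^{-L-2\varepsilon n}$. By uniform transversality, the bounded set $\tilde H^{-1}(\bigcup_a\tilde R_a)$ has a net $Z_n$ of the stated cardinality with the following property. For each $x$ in that set there are $z\in Z_n$ and $y\in\tilde\F^u(z)\cap\tilde\F^{cs}(x)$ with $d_{cs}(x,y)\le r_n$.

Given $\omega\in\Omega_0$, take a lift $x$ of a point of $X$ with $\tilde Hx=\tilde\pi(\omega)$, and take $z,y$ as above. Since $\|Df|_{E^{cs}}\|=\exp\chi$, induction on $k\le n$ gives
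$$d_{cs}(\tilde f^kx,\tilde f^ky)\le e^{L+2\varepsilon k}r_n\le\delta_1 .$$
Therefore $|A^n(\tilde Hx-\tilde Hy)|\le\delta_0$. For $w=\omega_0\dots\omega_n$, the affine map $g_w^{-1}$ has linear part $A^n$. It sends $\Pi^{cu}\tilde Hx$ into $U_{\omega_n}$, and $\Pi^{cu}\tilde Hy$ into $g_w^{-1}\Gamma_z$. The claim follows.

\smallskip
Put $I=\int F\,d\eta$ and $n=(k+1)M$. By the theorems of Birkhoff, Shannon--McMillan--Breiman and Egorov, there is $\Omega\subset\Omega_0$ of positive measure such that, for all large $k$ and all $\omega\in\Omega$,
$$\eta[\omega_0\dots\omega_n]\le e^{-n(h-\varepsilon)},\qquad \sum_{j<kM}F(\sigma^j\omega)\le kM(I+\varepsilon).$$
In particular, some $r\in\{0,\dots,M-1\}$ satisfies
\begin{equation}\label{e.phase}
\sum_{i<k}F(\sigma^{r+iM}\omega)\le k(I+\varepsilon).
\end{equation}
Fix $r$ and $\Gamma$. Apply \eqref{e.sub} and \eqref{e.kraft} to each of the $k$ blocks in turn, and choose the remaining $M+1$ symbols freely. This gives
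$$\sum_{w\in\W_n(\Gamma)}\exp\Big(-\sum_{i<k}F(w_{r+iM}\dots w_{r+(i+1)M})\Big)\le q^{M+1}.$$
So at most $q^{M+1}e^{k(I+\varepsilon)}$ words of $\W_n(\Gamma)$ satisfy \eqref{e.phase}. By the claim,
$$0<\eta(\Omega)\le Ke^{2d\varepsilon n}\cdot Mq^{M+1}e^{k(I+\varepsilon)}\cdot e^{-n(h-\varepsilon)} .$$
Let $k\to\infty$ and then $\varepsilon\to0$.
\end{proof}

As a first application we recover, in our setting, the entropy bound of \cite{VY,CT}.

\begin{lemma}\label{l.l1}
Every exceptional measure has entropy at most $h_\le(f)$, and $h_\le(f)\le\lambda_1$.
\end{lemma}

\begin{proof}
The first statement follows from Lemma \ref{l.twin}. For $w\in\W_M(\Gamma)$ with $w_0=a$, the sets $A^MU(w)$ are translates of the sets $U_b$ and have disjoint interiors. They lie over $A^M\Pi^uU_a$, within bounded distance, in the direction of $e$, of the graph $A^M\Gamma\in\G$. This region has volume at most $Ke^{M\lambda_1}$, so $\#\W_M(\Gamma)\le Ke^{M\lambda_1}$. Apply Proposition \ref{p.key} with $F=M\lambda_1+\log K$, and let $M\to\infty$.
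\end{proof}

\subsection{Size of cylinders for regular measures}

For $\rho>0$ let
$$\chi_\rho(y)=\min\{\chi(x):d(Hx,y)\le\rho\}.$$

\begin{lemma}\label{l.shrink}
For every $\rho>0$ there is $\delta>0$ with the following property. If $m,n\ge0$ and $d(A^kHx,A^kHx')\le\delta$ for $-m\le k\le n$, then
$$d(x,x')\le K\Big(\theta^m+\theta^n+\exp\Big(-\sum_{k=0}^{n-1}\chi_\rho(A^kHx)\Big)\Big).$$
\end{lemma}

\begin{proof}
Take $\delta$ small, with $\delta+\varpi(\delta)\le\min\{\rho,1\}$. Choose lifts of $x,x'$ such that $|A^k(\tilde Hx-\tilde Hx')|\le\delta$ for $-m\le k\le n$. By Proposition \ref{p.known} there are $x_1\in\tilde\F^s(x')$ and $x_2\in\tilde\F^u(x_1)$ with
$$\Pi^s\tilde Hx_1=\Pi^s\tilde Hx,\qquad \Pi^u\tilde Hx_2=\Pi^u\tilde Hx,$$
and then $x_2\in\tilde\F^c(x)$. Lemma \ref{l.proper}, applied at times $-m$ and $n$, gives $d_s(x',x_1)\le R\theta^m$ and $d_u(x_1,x_2)\le R\theta^n$.

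Let $J$ be the center arc from $x_2$ to $x$. For $0\le k\le n$, the set $\tilde H(\tilde f^kJ)$ is a segment with endpoint $A^k\tilde Hx$ and length at most $\delta+\varpi(\delta)$. Hence $\chi\ge\chi_\rho(A^kHx)$ on $\tilde f^kJ$, and $|\tilde f^nJ|\le R$. This bounds $|J|$ by $R$ times the exponential in the statement.
\end{proof}

\begin{lemma}\label{l.xi}
Let $\mu_1,\mu_2$ be regular. There are a Markov partition and a real function $\xi$ on its symbols with the following properties.
\begin{itemize}
\item[1)] $\int\xi(\omega_0)\,d\eta_i>0$ whenever $\pi_*\eta_i=H_*\mu_i$, $i=1,2$.
\item[2)] Suppose $\omega_k=\omega'_k$ for $-m\le k\le n$ and $\sum_{k=0}^{n-1}\xi(\omega_k)\ge0$. If $Hx=\pi\omega$ and $Hx'=\pi\omega'$, then $d(x,x')\le K(\theta^m+\theta^n)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $x\notin C$, the value $\chi_\rho(Hx)$ increases to $\chi(x)$ as $\rho\to0$. So there are $\rho,\varepsilon>0$ with $\int\chi_{2\rho}\,dH_*\mu_i>\varepsilon$ for $i=1,2$. Take a partition of diameter less than $\min\{\rho,\delta\}$, with $\delta$ from Lemma \ref{l.shrink}, and set $\xi(a)=\inf_{R_a}\chi_\rho-\varepsilon$. Then $\xi(\omega_0)\ge\chi_{2\rho}(\pi\omega)-\varepsilon$, which gives 1). Item 2) is Lemma \ref{l.shrink}, with $\theta\ge e^{-\varepsilon}$.
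\end{proof}

Whenever $H^{-1}(\pi\omega)$ is a single point, we denote it by $p(\omega)$. The map $p$ is continuous on its domain and satisfies $p\circ\sigma=f\circ p$. If $\mu(C)=0$ and $\pi_*\eta=H_*\mu$, then $p_*\eta=\mu$.

\section{Proof of Theorem \ref{t.A}}

By \cite{Bo}, the pair $(A,\psi)$ has a unique equilibrium state $\nu_\psi=\pi_*\eta_\psi$, and it is Bernoulli. Here $\eta_\psi$ is the Gibbs measure of $\psi\circ\pi$: for every word $w$ of length $n$ and every $\omega\in[w]$,
\begin{equation}\label{e.gibbs}
K^{-1}\le\frac{\eta_\psi[w]}{\exp\big(\sum_{k<n}\psi(\pi\sigma^k\omega)-nP_A(\psi)\big)}\le K ,
\end{equation}
where $P_A$ is the pressure for $A$.

\begin{lemma}\label{l.decay}
There is $c>0$ such that $\sum_{w\in\W_M(\Gamma)}\eta_\psi[w]\le e^{-cM}$ for all $\Gamma\in\G$ and all multiples $M$ of $N$.
\end{lemma}

\begin{proof}
By \eqref{e.gibbs} there is $\kappa\in(0,1)$ such that $\eta_\psi[wv]\ge\kappa\,\eta_\psi[w]$ whenever $v$ has length $N$ and $wv$ is defined. Apply Lemma \ref{l.hole} to $g_w^{-1}\Gamma$. By \eqref{e.sub}, each $w\in\W_{jN}(\Gamma)$ has an extension $wv\notin\W_{(j+1)N}(\Gamma)$, and each word of $\W_{(j+1)N}(\Gamma)$ extends a word of $\W_{jN}(\Gamma)$. So the sum for $M=jN$ is at most $(1-\kappa)^j$.
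\end{proof}

\begin{proof}[Proof of Theorem \ref{t.A}]
The map $H_*$ is onto and preserves entropy. Hence $P(\phi)=P_A(\psi)$, and the equilibrium states of $\phi$ are the invariant measures projecting to $\nu_\psi$.

Let $M$ be a multiple of $N$. By Lemma \ref{l.decay}, the function $F(w)=-\log\eta_\psi[w]-cM$ satisfies \eqref{e.kraft}. For an exceptional $\mu$, Proposition \ref{p.key} and \eqref{e.gibbs} give
$$Mh_\mu(f)\le MP(\phi)-M\int\phi\,d\mu-cM+\log K .$$
Letting $M\to\infty$ proves \eqref{e.gap}.

Now let $\mu$ be an ergodic equilibrium state. By \eqref{e.gap} it is regular, so $\nu_\psi(H(C))=\mu(C)=0$. Thus $\nu_\psi$ has only one lift, and $H$ is an isomorphism from $(f,\mu)$ to $(A,\nu_\psi)$. This proves uniqueness and the Bernoulli property.

It remains to estimate correlations. Use the partition and the function $\xi$ of Lemma \ref{l.xi} for $\mu_1=\mu_2=\mu$. Let $u,v$ be $\alpha$-H\"older functions of norm at most $1$. Let $u_n,v_n$ be the conditional expectations of $u\circ p$ and $v\circ p$ with respect to the coordinates $-n,\dots,n$.

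By the large deviation bound for Gibbs measures, the set where $\sum_{k=0}^{n-1}\xi(\omega_k)<0$ has exponentially small $\eta_\psi$-measure. On the remaining cylinders, $u\circ p$ and $v\circ p$ oscillate by at most $K\theta^{\alpha n}$. Hence $\|u\circ p-u_n\|_{L^1}$ and $\|v\circ p-v_n\|_{L^1}$ decay exponentially in $n$. By the exponential mixing of $\eta_\psi$ on cylinders \cite[Chapter 1]{Bo}, the covariance of $u_n$ and $v_n\circ\sigma^k$ is at most $K\theta^{k-2n}$ for $k>2n$. Take $n=\lfloor k/4\rfloor$.
\end{proof}

\section{Proof of Theorem \ref{t.B}}

Let $\D$ be a countable set and $\Phi:\D^\Z\to\R$. We write $\var_j\Phi$ for the supremum of the oscillations of $\Phi$ on the cylinders over the coordinates $-j,\dots,j$.

\begin{theorem}[Sarig \cite{Sa}, Buzzi--Sarig \cite{BS}]\label{t.BS}
Suppose that $\sup\Phi<\infty$ and $\var_j\Phi\le K\theta^j$ for all $j\ge0$. Suppose also that $h_m+\int\Phi\,dm\le0$ for every ergodic $m$ carried by a finite subalphabet. Then at most one invariant probability $m$ with $h_m<\infty$ and $\Phi\in L^1(m)$ satisfies $h_m+\int\Phi\,dm=0$. Such a measure charges every cylinder.
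\end{theorem}

The references treat one-sided shifts. Sinai's lemma reduces the statement to that case by a bounded coboundary. The hypothesis on finite subalphabets says that the Gurevich pressure is at most $0$.

\begin{proof}[Proof of Theorem \ref{t.B}]
Let $\phi$ be $\alpha$-H\"older, and let $\mu_1,\mu_2$ be regular equilibrium states, possibly equal. Take the partition and the function $\xi$ of Lemma \ref{l.xi}, and ergodic measures $\eta_i$ with $\pi_*\eta_i=H_*\mu_i$.

\smallskip
\emph{Step 1: an induced full shift.}
Call a word $w_0\dots w_n$, $n\ge1$, \emph{expanding} if $\sum_{k=j}^{n-1}\xi(w_k)\ge0$ for all $0\le j<n$. Suffixes and concatenations of expanding words are expanding. Let
$$B_a=\Big\{\omega:\ \omega_0=a,\ \sum_{k=-j}^{-1}\xi(\omega_k)\ge0\text{ for all }j\ge1\Big\}.$$
For $\eta_i$-almost every $\omega$, the sums $s_j=\sum_{k=-j}^{-1}\xi(\omega_k)$ tend to $+\infty$. So they attain their minimum at some $j\ge0$, and then $\sigma^{-j}\omega\in\bigcup_aB_a$. Hence each $\eta_i$ charges some $B_a$.

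Fix such an $a$. Let $\D_a$ be the set of expanding loops at $a$ that have no proper prefix which is an expanding loop. Every expanding loop at $a$ is a concatenation of elements of $\D_a$ in exactly one way. For $\omega\in B_a$ and $n\ge1$, we have $\sigma^n\omega\in B_a$ if and only if $\omega_0\dots\omega_n$ is an expanding loop. Therefore concatenation identifies $\D_a^\Z$ with the set of points of $B_a$ that return to $B_a$ infinitely often in both time directions. The shift corresponds to the first return map, and the return time $\tau$ is the length of the zeroth letter.

By Lemma \ref{l.xi}, the map $p$ is defined on all of $\D_a^\Z$. Put
$$\Phi(\omega)=\sum_{k=0}^{\tau-1}\phi(f^kp(\omega))-\tau P(\phi).$$
Suppose that $\omega$ and $\omega'$ have the same letters in positions $-j,\dots,j$. Then their symbols agree on an interval $[-j,n]$ with $n\ge\tau+j$, and $\omega_0\dots\omega_n$ is expanding. Lemma \ref{l.xi} gives
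$$d(f^kp(\omega),f^kp(\omega'))\le K(\theta^{k+j}+\theta^{\tau-k+j}),\qquad0\le k<\tau .$$
Summing the $\alpha$-th powers, we get $\var_j\Phi\le K\theta^{\alpha j}$ for all $j\ge0$.

Let $m$ be an ergodic measure on $\D_a^\Z$ with $\int\tau\,dm<\infty$. It is induced by an ergodic measure $\eta$ on $\Sigma$. The measure $\mu=p_*\eta$ satisfies $H_*\mu=\pi_*\eta$, so it has the same entropy as $\eta$. By the formulas of Abramov and Kac,
\begin{equation}\label{e.abramov}
h_m+\int\Phi\,dm=\Big(\int\tau\,dm\Big)\Big(h_\mu(f)+\int\phi\,d\mu-P(\phi)\Big)\le0 .
\end{equation}
In particular $\Phi\le0$ at the fixed points of the shift, so $\sup\Phi\le\var_0\Phi<\infty$. Thus Theorem \ref{t.BS} applies. If $\eta_i(B_a)>0$, the normalized restriction of $\eta_i$ to $B_a$ gives equality in \eqref{e.abramov}. So it is the unique measure of Theorem \ref{t.BS}, and it charges every cylinder of $\D_a^\Z$.

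\smallskip
\emph{Step 2: the two measures charge the same set.}
Suppose that $\eta_i(B_b)>0$. Then every word $u$ is a prefix of an expanding word ending with $b$. Indeed, for a typical $\omega\in B_b$ the words $\omega_{-j}\dots\omega_0$ are expanding, and their sums $s_j$ tend to infinity. It suffices to join $u$ to one of them, with $j$ large, by a word of bounded length.

Now let $\eta_1(B_a)>0$ and $\eta_2(B_b)>0$, and let $u$ be any word starting with $a$. There are an expanding word $w$ from $a$ to $b$ with prefix $u$, and an expanding word $w'$ from $b$ to $a$. Since $ww'$ is an expanding loop at $a$, Step 1 gives $\eta_1(B_a\cap[ww'])>0$. The points of this set enter $B_b$ at the end of $w$. Hence $\eta_1(B_b)>0$.

By Step 1 applied to $b$, the ergodic measures $\eta_1$ and $\eta_2$ have the same normalized restriction to $B_b$. So $\eta_1=\eta_2$ and $\mu_1=\mu_2$. We also found that $\eta_1[u]>0$. Every word occurs in some word starting with $a$, so $\eta_1$ and $H_*\mu_1$ have full support.
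\end{proof}

\section{Proof of Theorem \ref{t.C}}

Let $\mu_0$ be the measure of maximal entropy. It is regular by Theorem \ref{t.A}.

\begin{proof}[Proof of item 1]
If $\mu$ is exceptional, Lemma \ref{l.l1} gives
$$h_\mu(f)+\int\phi\,d\mu\le h_\le(f)+\sup\phi<\htop(f)+\inf\phi\le P(\phi).$$
So all ergodic equilibrium states are regular, and Theorem \ref{t.B} applies. Finally, $\htop(f)-h_\le(f)\ge\lambda_2$ by Lemma \ref{l.l1}.
\end{proof}

\begin{remark}\label{r.end}
If $\osc\phi=\lambda_2$ and some equilibrium state is exceptional, the same inequalities force $\phi=\inf\phi$ on $\supp\mu_0$. Hence uniqueness also holds for $\osc\phi=\lambda_2$ whenever $\mu_0$ has full support.
\end{remark}

Item 2 rests on the fact that ergodic measures are not dense in entropy.

\begin{lemma}\label{l.drop}
Let $\mu_-$ be ergodic with $\lambda^c(\mu_-)<0$. Let $\bar\mu=(1-a)\mu_-+a\mu_0$, where $a\in(0,1)$ is so small that $\lambda^c(\bar\mu)<0$. If ergodic measures $m_n$ converge to $\bar\mu$, then $\limsup h_{m_n}(f)<h_{\bar\mu}(f)$.
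\end{lemma}

\begin{proof}
For large $n$ we have $\lambda^c(m_n)<0$, so $m_n$ is exceptional. Take ergodic measures $\eta_n$ with $\pi_*\eta_n=H_*m_n$. Passing to a subsequence that realizes the $\limsup$, we may assume that they converge to a measure $\bar\eta$, with $\pi_*\bar\eta=H_*\bar\mu$.

The ergodic measures $H_*\mu_-$ and $H_*\mu_0$ are distinct, hence mutually singular. So $\bar\eta=(1-a)\eta_-+a\eta_0$, where $\eta_-$ and $\eta_0$ are invariant and project to $H_*\mu_-$ and $H_*\mu_0$. The measure $\eta_0$ has maximal entropy, so it is the Gibbs measure of $\psi=0$. Take $c$ from Lemma \ref{l.decay} for this measure. For $M$ a multiple of $N$, the function
$$F(w)=-\log\Big(\tfrac12\eta_-[w]+\tfrac12e^{cM}\eta_0[w]\Big)$$
satisfies \eqref{e.kraft} and is continuous on $\Sigma$. Proposition \ref{p.key} gives
\begin{multline*}
M\limsup h_{m_n}(f)\le\int F\,d\bar\eta\\
\le\log2-(1-a)\sum_w\eta_-[w]\log\eta_-[w]-a\sum_w\eta_0[w]\log\eta_0[w]-acM,
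\end{multline*}
where the sums run over the words of length $M$. Divide by $M$ and let $M\to\infty$. We obtain $\limsup h_{m_n}(f)\le h_{\bar\mu}(f)-ac$.
\end{proof}

\begin{proof}[Proof of item 2]
Choose an ergodic $\mu_-$ with $\lambda^c(\mu_-)<0$ and
$$\Delta:=\htop(f)-h_{\mu_-}(f)<t .$$
Note that $\Delta>0$. Take $\bar\mu$ as in Lemma \ref{l.drop}. Suppose, for a contradiction, that every potential in $\mathcal K=\{\phi\in C^\infty:0\le\phi\le t\}$ has a unique equilibrium state.

Take a $C^0$-dense sequence in $\mathcal K$, and let $\mathcal K_n$ be the convex hull of its first $n$ terms. Let $\phi_n$ minimize $P(\phi)-\int\phi\,d\bar\mu$ on $\mathcal K_n$. Its equilibrium state $m_n$ is ergodic. Since the entropy is upper semicontinuous, $P$ is Gateaux differentiable at $\phi_n$ with derivative $m_n$ \cite{Wa}. Minimality then gives $\int(\phi-\phi_n)\,d(m_n-\bar\mu)\ge0$ for $\phi\in\mathcal K_n$. Therefore
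$$h_{m_n}(f)+\int\phi\,d(m_n-\bar\mu)\ \ge\ P(\phi_n)-\int\phi_n\,d\bar\mu\ \ge\ h_{\bar\mu}(f),\qquad\phi\in\mathcal K_n .$$

Along a subsequence, $m_n\to m$ and $h_{m_n}(f)\to h_\infty\le h_m(f)$. The inequality
$$h_\infty-h_{\bar\mu}(f)\ge\int\phi\,d(\bar\mu-m)$$
holds for all continuous $\phi$ with $0\le\phi\le t$. By regularity of the measures it holds for all such Borel functions.

Let $B$ be the set of generic points of $\mu_-$. Write $m=b\mu_-+(1-b)m'$, with $m'$ invariant and $m'(B)=0$. Using $\phi=0$ and $\phi=t\mathbf 1_B$, together with $h_{m'}(f)\le\htop(f)$, we get
$$\max\{0,\,t(1-a-b)\}\le h_\infty-h_{\bar\mu}(f)\le h_m(f)-h_{\bar\mu}(f)\le\Delta(1-a-b).$$
Since $0<\Delta<t$, this forces $b=1-a$ and equality throughout. Then $m'$ has maximal entropy, so $m'=\mu_0$. Thus $m_n\to\bar\mu$ and $h_{m_n}(f)\to h_{\bar\mu}(f)$, which contradicts Lemma \ref{l.drop}.
\end{proof}

\section{Negative center exponent and large entropy}

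To prove Theorem \ref{t.D}, we find a horseshoe of $A$ that meets each short center segment at most once. We then make the center contract near it. We keep the coding of Section \ref{s.words}, which depends only on $A$.

\begin{lemma}\label{l.horse}
For every $\varepsilon>0$ there are a compact $A$-invariant set $\Lambda$ with $\htop(A|_\Lambda)>\lambda_1-\varepsilon$ and a number $L>0$ such that
$$y\in\Lambda,\quad y+te\in\Lambda,\quad|t|\le L\quad\Longrightarrow\quad t=0 .$$
\end{lemma}

\begin{proof}
Fix a symbol $a$ and put $V(w)=\Pi^uU(w)$. The sets $V(w)$, with $w_0=a$ and $w$ of length $n$, cover $\Pi^uU_a$, which has positive volume in $E^u_A$. There is a fixed ball $Q\subset E^u_A$, centered at $0$, with $V(w)-V(w)\subset A^{-n}Q$. Take a maximal subfamily of pairwise disjoint sets $V(w)$. One translate of $2A^{-n}Q$ for each of its members suffices to cover $\Pi^uU_a$. So it has at least $K^{-1}e^{n\lambda_1}$ members.

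Extend the corresponding words to loops at $a$, by words of a fixed length, and discard some if necessary. For large $n$ we obtain a set $\D$ of loops at $a$, of a common length $\ell$, such that the sets $V(w)$, $w\in\D$, are pairwise disjoint and
$$\lambda_1-\varepsilon<\ell^{-1}\log\#\D\le\lambda_1 .$$

The concatenations of words of $\D$ generate a subshift of entropy at most $\lambda_1<\htop(A)$. So some word does not occur in it. Choose a loop $v$ at $a$ containing such a word, and such that $\pi(\sigma^i[v])$ lies in the interior of a rectangle for some $i$. Let $z$ be a concatenation of words of $\D$ longer than $v$. We call $Y=zvz$ the marker. Let $X$ be the subshift formed by the shifts of the sequences
$$\dots YW_{-1}YW_0YW_1\dots,$$
where each $W_i$ is a concatenation of $k$ words of $\D$. The markers are repeated with period $T=|Y|+k\ell$. Take $k$ so large that $T>3|Y|$ and $\htop(\sigma|_X)=T^{-1}k\log\#\D>\lambda_1-\varepsilon$.

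The word $v$ occurs only inside the markers, always in the same relative positions. These positions form a $T$-periodic set with exactly one gap longer than $|Y|$ in each period. Hence the coordinates in $[-2T,2T]$ of a point of $X$ determine where its markers are.

Put $\Lambda=\pi(X)$. The boundary of the Markov partition is the union of a forward invariant set and a backward invariant set. Each orbit in $\Lambda$ is off the boundary at arbitrarily large positive and negative times, so it never meets it. Thus $\pi:X\to\Lambda$ is a homeomorphism. Choose a small $L$ such that points of $\Lambda$ at distance at most $L$ have codings that agree on $[-2T,2T]$.

Let $y=\pi\omega$ and $y+te=\pi\omega'$, with $\omega,\omega'\in X$ and $|t|\le L$. Since $A^{-1}$ contracts $E^c_A$, the codings agree on $(-\infty,2T]$, and their markers are in the same positions. After iterating backwards, we may assume that both start a marker at time $0$. The lifts $\tilde\pi\omega$ and $\tilde\pi\omega'$ differ by a multiple of $e$, so $\Pi^u\tilde\pi\omega=\Pi^u\tilde\pi\omega'$.

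This equality persists when both sequences are shifted past a common initial word. Whenever both sequences then begin with words of $\D$, these words coincide, because the sets $V(w)$ are disjoint. By induction $\omega=\omega'$, and so $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.D}]
Take $\Lambda$ and $L$ from Lemma \ref{l.horse}. Choose $\kappa$ and $\gamma'>0$ with
$$\|A|_{E^s_A}\|<\kappa<1,\qquad|\beta|(1+\gamma')<\|A^{-1}|_{E^u_A}\|^{-1},$$
and put $\gamma=1-\kappa/|\beta|\in(0,1)$. For a small $r\in(0,L/5)$ there is a smooth function $s$, supported in $(-L/5,L/5)$, such that $s(t)=-\gamma t$ for $|t|\le r$ and $-\gamma\le s'\le\gamma'$ everywhere. Fix $\rho>0$ with $|\beta|\rho\le(1-\kappa)r/2$.

By compactness there is a smooth $b\ge0$ on $\T^d$, positive on $\Lambda$, such that
$$x,\,x+te\in\supp b,\quad|t|\le L\quad\Longrightarrow\quad|t|<\rho .$$
Let $I(x)=\int_{-L/2}^{L/2}b(x+te)\,dt$. This function is constant on the intersection of $\supp b$ with any center segment of length $L$. Choose a smooth $\zeta\ge0$ with $u\zeta(u)\le1$ for all $u\ge0$, and with equality for $u\ge\min_\Lambda I$. Put $\hat b=b\cdot\zeta(I)$. The integral of $\hat b$ over any center segment of length $L/2$ is at most $1$, and $\int_{-\rho}^\rho\hat b(y+te)\,dt=1$ for $y\in\Lambda$. Define
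$$g(x)=\int s(t)\,\hat b(x-te)\,dt,\qquad f_\tau(x)=A\big(x+\tau g(x)e\big),\quad0\le\tau\le1 .$$
Then $\partial_eg(x)=\int s'(t)\,\hat b(x-te)\,dt$ lies in $[-\gamma,\gamma']$.

It follows that each $f_\tau$ is a $C^\infty$ diffeomorphism. Its derivative preserves $E^c_A$, multiplying it by a factor of modulus in $[\kappa,|\beta|(1+\gamma')]$, and acts as $A$ on $\R^d/E^c_A$. These factors lie strictly between the rates of $A$ on $E^s_A$ and on $E^u_A$. So the graph transform gives invariant complements of $E^c_A$ in $E^{cs}_A$ and in $E^{cu}_A$, with the rates of $A$. Thus all the $f_\tau$ are absolutely partially hyperbolic, and $f=f_1$ is DA.

For $y\in\Lambda$ and $|u|\le r/2$ we have
$$g(y+ue)=\int_{-\rho}^{\rho}s(u-t)\,\hat b(y+te)\,dt=-\gamma\big(u-\bar t(y)\big),\qquad|\bar t(y)|\le\rho ,$$
where $\bar t(y)=\int_{-\rho}^{\rho}t\,\hat b(y+te)\,dt$. Hence
$$f(y+ue)=Ay+\beta\big((1-\gamma)u+\gamma\bar t(y)\big)e,$$
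and the coefficient of $e$ has modulus at most $\kappa r/2+|\beta|\rho\le r/2$.

The compact set $Z=\{y+ue:y\in\Lambda,\ |u|\le r/2\}$ is therefore forward invariant. It is homeomorphic to $\Lambda\times[-r/2,r/2]$, the map $f|_Z$ has $A|_\Lambda$ as a factor, and the center derivative on $Z$ has modulus $\kappa$. By the variational principle, $Z$ carries an ergodic measure with entropy greater than $\lambda_1-\varepsilon$ and center exponent $\log\kappa<0$. So $h_<(f)>\lambda_1-\varepsilon$. The last assertion is item 2 of Theorem \ref{t.C} with $t=\lambda_2+\varepsilon$.
\end{proof}

\end{document}
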